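\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\begin{document}

\title{Sharp Risk Gaps of Bayes Extended Estimators\\ for Curved Exponential Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Bayes extended estimator replaces the Bayesian predictive density by its projection onto a finite-dimensional exponential family containing the model.
The resulting increase in Kullback--Leibler risk has been known up to order $n^{-2}$.
In this paper, its exact order is determined.
For a smooth prior, a family whose statistics include the polynomials of degree $k$ loses $c_kn^{-2k}+O(n^{-2k-1})$ at each interior parameter value, where $c_k$ is explicit and does not depend on the prior.
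Over arbitrary priors, the worst-case loss has exact order $n^{-r-1}$, where $r$ is determined by the products of log-likelihood derivatives that the family contains.
This identifies a rate-optimal family of each dimension.
The dimension $M$ is then allowed to grow.
For a bounded sufficient statistic of intrinsic dimension $s$, under a nondegeneracy condition, the least worst-case loss is $\exp\{-\Theta(k\log(2+n/k))\}$ with $k=M^{1/s}$, for all $n$ and all large $M$.
It is also shown that the projection angle of the spiked covariance model does not vanish as the dimension increases.
\end{abstract}

\section{Introduction}
A predictive density describes a future observation on the basis of past ones.
Suppose that $x^n=\{x(1),\dots,x(n)\}$ and $y$ are drawn independently from a member of a curved exponential family
\[
\cP=\{p_\omega=e^{\ell_\omega}\mid\omega\in\Omega\},\qquad
\ell_\omega(y)=\theta(\omega)\cdot u(y)-\Psi(\theta(\omega)),
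\]
where $u$ takes values in $\R^m$ and densities are taken with respect to a measure $\nu$.
The loss is the Kullback--Leibler divergence $D(p;q)=\int p\log(p/q)\,d\nu$, and the risk of a predictive density $q=q(\cdot\mid x^n)$ is
\[
R_n(\omega;q)=E_\omega D(p_\omega;q).
\]
For a prior $\pi$, the Bayes risk $\int R_n(\omega;q)\,\pi(d\omega)$ is minimized by the Bayesian predictive density \cite{aitchison}
\[
p_\pi(y)=\int p_\omega(y)\,\pi(d\omega\mid x^n).
\]

Since $p_\pi$ is usually hard to store and evaluate, Okudo and Komaki \cite{ok21} proposed to use the best density in an exponential family $\cE\supset\cP$.
Its expectation parameter is a posterior mean, called the Bayes extended estimator.
They proved that this density has the optimal orthogonal shift from $\cP$, and that the shift reduces the risk by $\|H_\cE\|^2/(8n^2)$, where $H_\cE$ is the mixture mean curvature vector of $\cP$ in $\cE$.
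The corresponding reduction for $p_\pi$ is $\|H_{\mathcal F}\|^2/(8n^2)$, where $\mathcal F$ is the set of all densities \cite{komaki}.
These results give the $n^{-2}$ term of the risk difference.
They do not say how small the difference is when this term vanishes, or how $\cE$ should be chosen.
The convergence to $p_\pi$ as $\cE$ grows is supported in \cite{ok21} by simulations.

In the present paper, we answer these questions.
For an exponential family $\cE=\{h\exp(t\cdot T-A(t))\}$, we call the number of components of $T$ its dimension, and $\mathrm{span}(1,T)$ its statistic space.
The least excess Bayes risk of a rule with values in $\cE$ is
\[
\Delta_n(\cE,\pi)=E\inf_{q\in\cE}D(p_\pi;q),
\]
where $E$ refers to the joint law of the parameter and the observations. We put
\[
\Delta_n^*(\cE)=\sup_\pi\Delta_n(\cE,\pi),\qquad
\Gamma_n(M)=\inf_{\dim\cE\le M}\Delta_n^*(\cE).
\]
The supremum is over all probability measures on $\Omega$.
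The infimum is over all carriers $h$ and all measurable statistics $T$, which may depend on $n$.
Table~\ref{tab} lists the results.

\begin{table}[h]
\centering
\caption{Excess risk over the Bayesian predictive density}
\label{tab}
\begin{tabular}{l|l|l|l}\hline
prior & family & excess risk & source\\\hline
smooth & containing $\cP$ & $(\|H_{\mathcal F}\|^2-\|H_\cE\|^2)/(8n^2)+o(n^{-2})$ & \cite{ok21,komaki}\\
smooth & containing polynomials of degree $k$ & $c_k(\omega)n^{-2k}+O(n^{-2k-1})$ & Theorem \ref{thm:point}\\
smooth & containing $\cP$ & exact order and constant (Bayes risk) & Theorem \ref{thm:order}\\
worst case & containing $\cP$, or best of given dimension & exact order $n^{-r-1}$ & Theorem \ref{thm:worst}\\
worst case & best of dimension $k^s$ & $\exp\{-\Theta(k\log(2+n/k))\}$ & Theorem \ref{thm:joint}\\\hline
\end{tabular}
\end{table}

Related work includes \cite{ok24}, where Bayes extended estimators are combined with shrinkage priors in normal models, and \cite{mj}, where the best risk within Gaussian classes of predictive densities is studied.
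Mixtures are approximated by polynomial exponential families in \cite{nielsen}, and a model is enlarged by local exponential families in \cite{tb} to attain minimax regret.
To our knowledge, none of these works gives the rates in Table~\ref{tab} beyond its first row.
Several of our tools are classical.
The reduction of an information projection to linear approximation of the log-density goes back to Barron and Sheu \cite{bs}.
Writing $p_\pi$ as a ratio of Laplace integrals is the method of \cite{tk,davison}.
Identifying a frequentist expansion by averaging over smooth priors is an idea of Bickel and Ghosh \cite{bg}.
Lower bounds by annihilating functionals are standard in the theory of widths \cite{pinkus}.

Section \ref{sec:pre} fixes the assumptions.
Section \ref{sec:proj} gives a formula for the projection error.
Smooth priors are treated in Section \ref{sec:smooth}, arbitrary priors in Section \ref{sec:worst}, and growing families in Section \ref{sec:joint}.
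Section \ref{sec:spike} concerns the spiked covariance model.
The longer proofs are in the appendices.

\section{Preliminaries}
\label{sec:pre}
Throughout, $\Omega$ is a compact connected smooth manifold of dimension $d\ge1$, possibly with boundary, and $\theta$ is a smooth embedding of $\Omega$ into the interior of the natural parameter space.
The representation is minimal: $\Cov_\omega(u)$ is nonsingular, and $\theta(\Omega)$ lies in no affine hyperplane.
We write
\[
\eta(\omega)=E_\omega u,\qquad z=\frac1n\sum_{i=1}^nu(x(i)).
\]
The positive constants $c,C$ may change from line to line and never depend on $n$.
A quantity is \emph{negligible}, written $O(n^{-\infty})$, if it is $O(n^{-N})$ for every $N$.
A \emph{mixture} is a density $p_\mu=\int p_\omega\,\mu(d\omega)$, where $\mu$ is a probability measure.
By compactness, all mixtures satisfy $|\log p_\mu|\le C(1+|u|)$ and $\int e^{c|u|}p_\mu\,d\nu\le C$.

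Let $\tilde\omega$ minimize $|\eta(\omega)-z|$, and put $\delta(\omega)=|\theta(\omega)-\theta(\tilde\omega)|$.
Then $\delta(\omega)\le C|z-\eta(\omega)|$, so Bernstein's inequality gives, uniformly in $\omega$,
\begin{equation}\label{conc}
P_\omega(\delta(\omega)>\epsilon)\le Ce^{-cn\epsilon^2}\quad(0<\epsilon\le1),\qquad
E_\omega\delta(\omega)^j\le C_jn^{-j/2}.
\end{equation}

Functions that agree $\nu$-almost everywhere are identified.
Let $V_k$ be the space of polynomials in $u$ of degree at most $k$.
A finite-dimensional space $V\supset V_1$ with basis $(1,T)$, $T=(u,T')$, is \emph{tempered} if
\[
\sup_\omega E_\omega\exp(c|T|^\gamma)<\infty\quad\text{for some }c>0,\ 0<\gamma\le1.
\]
It is \emph{regular} if we can take $\gamma=1$.
The regular spaces are the statistic spaces of the exponential families that contain $\cP$ in their interior.
Every $V_k$ is tempered, but need not be regular. We therefore put
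\[
L_n=(\log n)^{2/\gamma},\qquad B_n=\{|T|\le L_n\},\qquad
T_n=\begin{cases}T&\text{if $V$ is regular},\\(u,\one_{B_n}T')&\text{otherwise},\end{cases}
\]
and let $\cE_n(V)$ be the exponential family with carrier $1$ and statistic $T_n$.
It contains $\cP$, and it does not depend on $n$ if $V$ is regular.
For each $j$, the integral of $(1+|T|)^jp_\mu$ over $B_n^c$ is negligible uniformly in $\mu$.

The distance from $f$ to $V$ in $L^2(p_\omega)$ is denoted by $d_\omega(f,V)$.
Finally, let $\psi(x)=x-1+e^{-x}\ge0$. For every positive integrable $\tilde q$,
\begin{equation}\label{unnorm}
D\Bigl(p;\tilde q\Big/\!\int\tilde q\,d\nu\Bigr)\le\int p\,\psi\bigl(\log(p/\tilde q)\bigr)\,d\nu,
\end{equation}
with equality if $\tilde q$ is a density. This follows from $\log x\le x-1$.

\section{Main results}
\subsection{Projection and Bayes risk}
\label{sec:proj}

\begin{prop}\label{prop:proj}
Let $V$ be tempered. For large $n$, the following hold uniformly over mixtures $p$.

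(a) $D(p;\cdot)$ has a unique minimizer $\hat q$ in $\cE_n(V)$, and $|\log\hat q|\le C(1+|T|)$.

(b) Fix $\kappa>0$. Suppose that $f=\one_{B_n}\log(p/p_\omega)$ satisfies $\sup|f|\le n^{-\kappa}$ for some $\omega\in\Omega$. Then $T_n$ has the same mean under $\hat q$ and $p$, and
\[
D(p;\hat q)=\bigl(\tfrac12+o(1)\bigr)\,d_\omega(f,V)^2+O(n^{-\infty}).
\]
\end{prop}
\begin{proof}
See Appendix \ref{app:proj}.
\end{proof}

We write $\hat q_\pi$ for the minimizer when $p=p_\pi$.
It is the Bayes rule within $\cE_n(V)$.
Whenever the Bayes extended estimator is the mean of a member of $\cE_n(V)$, that member is $\hat q_\pi$.

\subsection{Risk difference for smooth priors}
\label{sec:smooth}
Let
\[
\Phi(z)=\max_{\omega\in\Omega}\{\theta(\omega)\cdot z-\Psi(\theta(\omega))\},
\]
and let $\hat\omega(z)$ be the maximizer.
If $\omega_0$ is an interior point, then at $z=\eta(\omega_0)$ the maximum is attained only at $\omega_0$ and is nondegenerate.
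Hence $\hat\omega$ and $\Phi$ are smooth near $\eta(\omega_0)$, and $\nabla\Phi=\theta(\hat\omega)$.
Define the polynomials
\[
F_j(y;z)=\frac1{j!}\nabla^j\Phi(z)\bigl[(u(y)-z)^{\otimes j}\bigr].
\]

\begin{prop}\label{prop:exp}
Suppose that $\pi$ has a smooth positive density near an interior point $\omega_0$.
There are a closed ball $U$ centered at $\eta(\omega_0)$ and polynomials $b_j(\cdot\,;z)$ in $u$, with coefficients smooth in $z\in U$, such that $b_j-F_{j+1}\in V_j$ and, for every $N$,
\begin{equation}\label{exp}
\log\frac{p_\pi(y)}{p_{\hat\omega(z)}(y)}=\sum_{j=1}^Nn^{-j}b_j(y;z)+O\bigl(n^{-N-1}(1+|u|)^{N+2}\bigr)
\end{equation}
uniformly for $z\in U$ and $|u(y)|\le\sqrt n$.
\end{prop}
\begin{proof}
For a smooth function $\varphi$, let $Z_n(z;\varphi)=\int e^{n\{\theta(\omega)\cdot z-\Psi(\theta(\omega))\}}\varphi(\omega)\pi(d\omega)$.
For $z$ near $\eta(\omega_0)$, the part of the integral away from $\omega_0$ is relatively exponentially small.
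Near $\omega_0$, the Morse lemma with parameters turns it into a Gaussian integral with a smooth amplitude.
Expanding the amplitude gives, uniformly on a neighborhood of a small ball $U$,
\begin{equation}\label{laplace}
Z_n(z;\varphi)=n^{-d/2}e^{n\Phi(z)}\Bigl\{\sum_{j=0}^Nn^{-j}a_j(z;\varphi)+O(n^{-N-1})\Bigr\}.
\end{equation}
Here the $a_j$ are smooth, $a_0(z;1)>0$, and $a_0(z;\varphi)=\varphi(\hat\omega(z))a_0(z;1)$. Thus
\[
\log Z_n(z;1)=n\Phi(z)-\frac d2\log n+\sum_{j=0}^Nn^{-j}\Phi_j(z)+O(n^{-N-1})
\]
with smooth $\Phi_j$. We have exactly
\[
p_\pi(y)=\frac{Z_{n+1}(z';1)}{Z_n(z;1)},\qquad z'=z+\frac{u(y)-z}{n+1}.
\]
Taylor's formula yields
\[
(n+1)\Phi(z')-n\Phi(z)=\ell_{\hat\omega(z)}(y)+\sum_{j=1}^N\frac{F_{j+1}(y;z)}{(n+1)^j}+O\bigl(n^{-N-1}(1+|u|)^{N+2}\bigr).
\]
In the expansion of $(n+1)^{-i}\Phi_i(z')-n^{-i}\Phi_i(z)$, the coefficient of $n^0$ vanishes and the coefficient of $n^{-j}$ lies in $V_j$.
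Collecting powers of $n$ proves the claim.
\end{proof}

The coefficient of $n^{-j}$ in $\log p_\pi$ thus has degree at most $j+1$, although that in $p_\pi/p_{\hat\omega}$ can have degree $2j$.
This is why each additional degree gains two powers of $n$ in the risk.

\begin{thm}\label{thm:point}
Let $k\ge1$, and let $V\supset V_k$ be tempered.
If $\pi$ has a smooth positive density near an interior point $\omega$, then
\[
R_n(\omega;\hat q_\pi)-R_n(\omega;p_\pi)=\frac{c_k(\omega)}{n^{2k}}+O(n^{-2k-1}),\qquad
c_k(\omega)=\frac12\,d_\omega\bigl(F_{k+1}(\cdot\,;\eta(\omega)),V\bigr)^2.
\]
\end{thm}
\begin{proof}
See Appendix \ref{app:point}.
\end{proof}

The constant does not depend on the prior.
To compare it with \cite{ok21}, let $g^{ab}$ be the inverse Fisher metric, with summation over repeated indices.
Differentiating the likelihood equation gives $2F_2=g^{ab}\partial_a\ell_\omega\partial_b\ell_\omega$ at $z=\eta(\omega)$.
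Modulo $V_1$, this equals $g^{ab}\partial_a\partial_bp_\omega/p_\omega$, and hence $H_{\mathcal F}$.
For regular $V$, the projection of $H_{\mathcal F}$ onto $V$ is $H_\cE$.
Therefore $8c_1=\|H_{\mathcal F}\|^2-\|H_\cE\|^2$, and the case $k=1$ is the known result.

For the Bayes risk, the exact order can be found for every tempered $V$.

\begin{thm}\label{thm:order}
Suppose that $\Omega$ has no boundary, $\pi$ has a smooth positive density, and $V$ is tempered.
Let $\rho$ be the least value of $2j+i$ $(j\ge1,\ i\ge0)$ for which some entry of $\nabla_z^ib_j(\cdot\,;\eta(\omega))$ lies outside $V$ for some $\omega$.
If there is no such pair, $\Delta_n(\cE_n(V),\pi)$ is negligible. Otherwise,
\[
\lim_{n\to\infty}n^\rho\Delta_n(\cE_n(V),\pi)=\frac12\int E\bigl[d_\omega(P_\omega(\xi),V)^2\bigr]\pi(d\omega)\in(0,\infty),
\]
where $\xi\sim\mathrm N(0,\Cov_\omega(u))$ and $P_\omega(\xi)=\sum_{2j+i=\rho}\nabla_z^ib_j(\cdot\,;\eta(\omega))[\xi^{\otimes i}]/i!$.
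\end{thm}
\begin{proof}
By compactness, \eqref{exp} holds uniformly on a neighborhood of $\eta(\Omega)$.
The event that $z$ is not within a small fixed distance of $\eta(\omega)$ has negligible probability, and $D(p_\pi;\hat q_\pi)\le C$ always.
Outside this event, put $\xi_n=\sqrt n(z-\eta(\omega))$ and $f=\one_{B_n}\log(p_\pi/p_{\hat\omega})$, and expand each $b_j$ about $\eta(\omega)$.
The terms with $2j+i<\rho$ lie in $V$, so
\[
n^{\rho/2}d_{\hat\omega}(f,V)=d_{\hat\omega}(P_\omega(\xi_n),V)+O\bigl(n^{-1/2}(1+|\xi_n|)^{\rho+1}\bigr).
\]
All moments of $\xi_n$ are bounded uniformly in $n$ and $\omega$.
Proposition \ref{prop:proj}(b), the central limit theorem and dominated convergence give the limit.
The summands of $P_\omega$ have different degrees in $\xi$.
Thus $P_\omega$ is a nonzero polynomial modulo $V$ on a nonempty open set of $\omega$, and the limit is positive.
If no pair $(j,i)$ exists, the same computation applies with any integer in place of $\rho$, and the limit is zero.
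\end{proof}

\noindent{Example (Fisher circle model)}
Let $y\sim\mathrm N_2((\cos\omega,\sin\omega),I_2)$, so that $u=y$ and $\Phi(z)=|z|-1/2$.
Write $y-\eta(\omega)=(v,w)$ in the normal and tangential directions.
Then $F_{k+1}$ is the homogeneous part of degree $k+1$ of
\[
\sqrt{(1+v)^2+w^2}=\sum_{i\ge0}\binom{1/2}{i}w^{2i}(1+v)^{1-2i}.
\]
Modulo $V_k$, each monomial of degree $k+1$ is a product of Hermite polynomials. For $V=V_k$ we obtain
\[
c_k=\frac12\sum_{i=1}^{\lfloor(k+1)/2\rfloor}\binom{1/2}{i}^2\binom{k-1}{2i-2}^2(2i)!\,(k+1-2i)!.
\]
The value $c_1=1/4$ agrees with the difference $3/8-1/8$ found in \cite{ok21}.
Next, $c_2=1/4$ and $c_3=11/16$.
Thus the bivariate normal density with the predictive mean and covariance loses only $1/(4n^4)+O(n^{-5})$, for every smooth positive prior.
Truncation is necessary to go further.
Indeed, $b_2$ is a cubic polynomial, and $e^{c|b_2|}$ is not integrable for any $c>0$.
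Hence $\rho\le4$ for every regular $V$.

\subsection{Arbitrary priors and optimal families}
\label{sec:worst}
We now drop all assumptions on the prior.
For a multiset $A=\{\alpha_1,\dots,\alpha_j\}$ of nonzero multi-indices, put
\[
|A|=\sum_i|\alpha_i|,\qquad w_{A,\omega}=\prod_i\partial^{\alpha_i}\ell_\omega,
\]
and define
\[
W_r=\mathrm{span}\{1,\ w_{A,\omega}\mid1\le|A|\le r,\ \omega\in\Omega\}.
\]
By the chain rule, $W_r$ does not depend on the coordinates.
We have $W_r\subset V_r$, and $W_1=V_1$ by minimality and connectedness.
If $u$ has infinite support, so does some score $\partial_a\ell_\omega$.
Its powers are then linearly independent, and $\dim W_r\to\infty$.

\begin{thm}\label{thm:worst}
Suppose that $u$ has infinite support.

(a) Let $V$ be tempered, and let $r$ be the largest integer with $W_r\subset V$. For large $n$,
\[
cn^{-r-1}\le\Delta_n^*(\cE_n(V))\le Cn^{-r-1}.
\]

(b) Let $M\ge m$, and let $r$ be the largest integer with $\dim W_r\le M+1$. For large $n$,
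\[
cn^{-r-1}\le\Gamma_n(M)\le\Delta_n^*(\cE_n(W_r))\le Cn^{-r-1}.
\]
\end{thm}
\begin{proof}
See Appendix \ref{app:worst}.
\end{proof}

Thus $\dim W_r-1$ is exactly the least dimension at which the excess Bayes risk can be $O(n^{-r-1})$ uniformly over priors.
This number can be far smaller than $\dim V_r$.
For instance, take the normal location model with mean $(\cos j\omega,\sin j\omega)_{j\le m/2}$ and identity covariance.
Each $w_{A,\omega}$ is a trigonometric polynomial in $\omega$ of degree at most $rm/2$.
Hence $\dim W_r\le C_rm$, whereas $\dim V_r=\binom{m+r}{r}$.

\medskip
\noindent{Example (Fisher circle model, continued)}
The scores are the linear forms in $y$ with unit coefficient vectors, and their $j$th powers span the forms of degree $j$. So $W_r=V_r$, and $\Gamma_n(M)$ has order $n^{-r-1}$ when
\[
r(r+3)/2\le M<(r+1)(r+4)/2.
\]
The five-dimensional normal family has worst-case loss of order $n^{-3}$.
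No exponential family of dimension at most eight has a smaller order.

\subsection{Families of growing dimension}
\label{sec:joint}
The constants above depend on the family.
To let $M$ and $n$ vary together, we use two conditions.
\begin{itemize}
\item[(C1)] At some interior point $\omega_0$, the derivatives $\partial^\alpha\theta(\omega_0)$, $|\alpha|\ge1$, span $\R^m$.
\item[(C2)] For some integer $s\ge1$, we have $\dim V_k\le Ck^s$ for all $k\ge1$. Moreover, the law of $u$ under $p_{\omega_0}$ dominates a positive multiple of the image of Lebesgue measure under a smooth immersion $\chi$ of the closed unit ball of $\R^s$ into $\R^m$.
\end{itemize}
Condition (C1) is automatic for real-analytic models.
Condition (C2) holds if $u$ takes values in an algebraic set of dimension $s$ and has a positive continuous density on a smooth $s$-dimensional piece of it.
Examples are the submodels of normal, von Mises--Fisher and Bingham families.

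\begin{thm}\label{thm:joint}
Assume (C1) and (C2). There are constants $c,C,M_0$, depending only on the model, such that the following hold for all $n\ge1$ and $M\ge M_0$, with $k=M^{1/s}$.

(a) $\Gamma_n(M)\ge\exp\{-Ck\log(2+n/k)\}$.

(b) $\Gamma_n(M)\le C\exp\{-ck\log(2+n/k)\}$ if $u$ is bounded, or if $k\le n^{1/4}$.

(c) $\Gamma_n(M)\le C\exp(-c\sqrt k)$.

\noindent The upper bounds are attained by families that contain $\cP$ and have polynomial or truncated polynomial statistics.
\end{thm}
\begin{proof}
See Appendix \ref{app:joint}.
\end{proof}

Part (c) shows that, at every fixed sample size, the Bayes risk within these families converges to that of $p_\pi$, uniformly over priors.
For bounded $u$, parts (a) and (b) determine $\log\Gamma_n(M)$ up to constant factors on the whole range of $n$ and $M\ge M_0$, after enlarging $M_0$ if necessary.
For unbounded $u$ and $k>n^{1/4}$, our bounds do not match.

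\section{Spiked covariance model}
\label{sec:spike}
The simulations in \cite{ok21} use the model $\mathrm N_l(0,\Sigma)$ with $\Sigma=I_l+\lambda vv^\top$, $|v|=1$, and the family $\cE$ of all centered normal distributions.
They were read there as showing that the angle $\vartheta$ between $H_{\mathcal F}$ and $H_\cE$ tends to zero as $l$ grows.
The angle can be computed exactly, and it does not tend to zero.

Let $l\ge2$, and let $\lambda$ be interior to a compact parameter interval in $(0,\infty)$.
Take $v=e_1$, and put $w_1=y_1/\sqrt{1+\lambda}$ and $w_j=y_j$ for $j\ge2$.
An orthonormal basis of scores consists of $(w_1^2-1)/\sqrt2$ and $w_1w_j$, $j\ge2$.
The component of $2F_2$ orthogonal to $V_1$ is therefore
\[
\tfrac12(w_1^4-6w_1^2+3)+(w_1^2-1)\sum_{j\ge2}(w_j^2-1).
\]
Its squared norm is $6+4(l-1)$, so $c_1=(2l+1)/4$.

Rotating $v$ toward $e_j$ has Fisher information $\lambda^2/(1+\lambda)$, and the second derivative of $\Sigma$ along this rotation is $2\lambda(e_je_j^\top-e_1e_1^\top)$.
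Also $\partial_\lambda^2\Sigma=0$, and $e_1e_1^\top$ is tangent to $\cP$.
Hence $H_\cE$ corresponds to the matrix $2(1+\lambda)\lambda^{-1}\sum_{j\ge2}e_je_j^\top$.
In the Fisher metric $\frac12\mathrm{tr}(\Sigma^{-1}X\Sigma^{-1}X)$, this gives $\|H_\cE\|^2=2(l-1)(1+\lambda)^2/\lambda^2$. Consequently,
\[
\tan^2\vartheta=\frac{8c_1}{\|H_\cE\|^2}=\frac{(2l+1)\lambda^2}{(l-1)(1+\lambda)^2}\longrightarrow\frac{2\lambda^2}{(1+\lambda)^2}\qquad(l\to\infty).
\]
For $\lambda=1$, the limiting angle is about $35$ degrees.
This is compatible with close risk curves.
For fixed $l$, the gap $(2l+1)/(4n^2)$ is only about a fraction $1/n$ of the leading risk $l/(2n)$.
By Theorem \ref{thm:point}, adding the truncated quartic statistics in $y$ reduces the gap to $O(n^{-4})$.

\appendices
\section{Proof of Proposition \ref{prop:proj}}
\label{app:proj}
The matrix $\Cov_\omega(T)$ is continuous and positive definite on $\Omega$, and it differs negligibly from $\Cov_\omega(T_n)$.
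The covariance under a mixture is at least the average of the covariances.
So for large $n$, under every mixture, $T_n$ has covariance at least $cI$ and bounded moments of each order.

Fix $\omega$, and write the members of $\cE_n(V)$ as $q_t=p_\omega\exp(t\cdot T_n-A(t))$.
With $\tau=E_pT_n$,
\[
D(p;q_t)=D(p;p_\omega)+K(t),\qquad K(t)=A(t)-t\cdot\tau.
\]

(a) For a unit vector $v$, the variable $v\cdot(T_n-\tau)$ has mean zero, variance at least $c$, and bounded fourth moment under $p$.
Hence it exceeds some $c'>0$ with $p$-probability at least $c'$.
Since $D(p;p_\omega)\le C$, the data processing inequality shows that this event also has $p_\omega$-probability bounded below.
Thus $K(t)\ge c'|t|-C$.
The function $K$ is lower semicontinuous and strictly convex on its domain, and $K(0)=0$.
It therefore has a unique minimizer $\hat t$, and $|\hat t|\le C$.
Finally, $\hat t\cdot E_\omega T_n\le A(\hat t)\le\hat t\cdot\tau$, which proves the bound on $\log\hat q$.

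(b) Let $\mathcal T=\{|t|\le n^{-\kappa/2}\}$.
For $t\in\mathcal T$, we have $t\cdot T_n\to0$ uniformly on $B_n$, and $E_\omega e^{2t\cdot T_n}\le C$.
By the Cauchy--Schwarz inequality, the integral of $(1+|T|)^jp_\omega e^{t\cdot T_n}$ over $B_n^c$ is negligible.
It follows that, on $\mathcal T$, the derivatives of $A$ of each order are bounded and $\nabla^2A=\Cov_\omega(T)+o(1)$.

The hypothesis gives $\nabla K(0)=E_\omega T_n-\tau=O(n^{-\kappa})$.
By strong convexity, the minimizer of $K$ on $\mathcal T$ is $O(n^{-\kappa})$, and so is interior.
It is therefore $\hat t$, and $\nabla A(\hat t)=\tau$.

Now let $\tilde q=p_\omega e^{a+t\cdot T_n}$ with $|a|+|t|=O(n^{-\kappa})$.
On $B_n$, the function $\log(p/\tilde q)=f-a-t\cdot T$ tends to zero uniformly, and $p=(1+o(1))p_\omega$.
The contribution of $B_n^c$ is negligible. Hence
\[
\int p\,\psi(\log(p/\tilde q))\,d\nu=\bigl(\tfrac12+o(1)\bigr)E_\omega(f-a-t\cdot T)^2+O(n^{-\infty}).
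\]
Taking $\tilde q=\hat q$ proves the lower bound.
For the upper bound, let $a+t\cdot T$ be the $L^2(p_\omega)$ projection of $f$ onto $V$.
Its coefficients are $O(n^{-\kappa})$, and \eqref{unnorm} applies. \qed

\section{Proof of Theorem \ref{thm:point}}
\label{app:point}
Call the given point $\omega_0$, and take $U$ from Proposition \ref{prop:exp}.
Let $O$ be a small neighborhood of $\omega_0$ whose closure is mapped by $\eta$ into the interior of $U$.
Put $\Lambda=\log(p_\pi/\hat q_\pi)$.
The risk difference is $G_n(\omega)=E_\omega\Lambda(y)$, with the expectation taken over $x^n$ and $y$.
By Proposition \ref{prop:proj}(a), $|\Lambda|\le C(1+|T|)$.
Thus, uniformly for $\omega\in O$, the events $z\notin U$ and $y\notin B_n$ contribute negligibly.

For $z\in U$, Proposition \ref{prop:proj}(b) applies with base point $\hat\omega(z)$ and $\kappa=1/2$.
Since $b_j\in V$ for $j<k$ and $b_k-F_{k+1}\in V$, we obtain, uniformly on $U$,
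\begin{equation}\label{postgap}
D(p_\pi;\hat q_\pi)=n^{-2k}(c(z)+o(1)),\qquad c(z)=\tfrac12d_{\hat\omega(z)}(F_{k+1}(\cdot\,;z),V)^2.
\end{equation}
It remains to pass from this posterior quantity to the risk at a fixed parameter.

\emph{Step 1: the risk difference has an expansion.}
Put $N=2k$, and use the notation of Appendix \ref{app:proj} with base point $\hat\omega(z)$.
The $p_\omega$-expectation of a polynomial in $T$ is smooth in $\omega$, by the Cauchy--Schwarz inequality and the exponential moment of $u$.
Exponentiating \eqref{exp} therefore gives
\[
\tau=E_{\hat\omega}T+\sum_{j=1}^Nn^{-j}\tau_j(z)+O(n^{-N-1})
\]
with smooth $\tau_j$.
Up to negligible errors, the derivatives of $A$ at $0$ are the cumulants of $T$ under $p_{\hat\omega}$.
Since $\Cov_{\hat\omega}(T)$ is invertible, we can solve recursively for smooth $t_j(z)$ such that $t^*=\sum_{j=1}^Nn^{-j}t_j(z)$ satisfies $\nabla A(t^*)=\tau+O(n^{-N-1})$.
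Strong convexity gives $\hat t-t^*=O(n^{-N-1})$. Hence, on $B_n$,
\[
\Lambda=\log\frac{p_\pi}{p_{\hat\omega}}-\hat t\cdot T+A(\hat t)
=\sum_{j=1}^Nn^{-j}\Lambda_j(y;z)+O\bigl(n^{-N-1}(1+|T|)^{N+2}\bigr),
\]
where the $\Lambda_j$ are polynomials in $T$ with coefficients smooth in $z$.

Integrate against $p_\omega(y)$, and expand in $z$ about $\eta(\omega)$ through degree $2N+1$.
The remainder has expectation $O(n^{-N-1})$.
The central moments of $z$ are polynomials in $1/n$ with coefficients smooth in $\omega$. Thus
\begin{equation}\label{Gexp}
G_n(\omega)=\sum_{j=1}^{2k}n^{-j}\gamma_j(\omega)+O(n^{-2k-1})
\end{equation}
uniformly on $O$, with continuous functions $\gamma_j$.

\emph{Step 2: identification of the coefficients.}
Let $\varphi$ be smooth with compact support in $O$.
The posterior mean of $\varphi(\omega)$ given both $x^n$ and $y$ is $\bar\varphi=Z_{n+1}(z';\varphi)/Z_{n+1}(z';1)$.
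Conditioning on $(x^n,y)$ gives
\[
\int G_n\varphi\,d\pi=E\Bigl[\one_U(z)\int_{B_n}p_\pi\,\bar\varphi\,\Lambda\,d\nu\Bigr]+O(n^{-\infty}).
\]
Apply \eqref{laplace}, and then Taylor's formula in $z'-z=(u-z)/(n+1)$. On $B_n$ we get
\[
\bar\varphi=P+O\bigl(n^{-k-1}(1+|u|)^{k+1}\bigr),
\]
where $P\in V_k$ has bounded coefficients and $P=\varphi(\hat\omega(z))+o(1)$ uniformly on $B_n$.

By Appendix \ref{app:proj}, $\Lambda\to0$ uniformly on $B_n$.
So \eqref{postgap} gives $\int_{B_n}p_\pi\Lambda^2\,d\nu=O(n^{-2k})$.
By the Cauchy--Schwarz inequality, replacing $\bar\varphi$ by $P$ changes the inner integral by $O(n^{-2k-1})$.
Since $\Lambda=(1-e^{-\Lambda})+\psi(\Lambda)$,
\[
\int_{B_n}p_\pi P\Lambda\,d\nu=\int_{B_n}(p_\pi-\hat q_\pi)P\,d\nu+\int_{B_n}p_\pi P\,\psi(\Lambda)\,d\nu.
\]
The first term is negligible, because $P\in V$ and $T_n$ has the same mean under both densities.
The second is $n^{-2k}\{\varphi(\hat\omega(z))c(z)+o(1)\}$ by \eqref{postgap}.
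Under the joint law, $z\to\eta(\omega)$ and $\hat\omega\to\omega$ in probability. Therefore
\[
n^{2k}\int G_n\varphi\,d\pi\longrightarrow\int c_k\varphi\,d\pi.
\]
As $\varphi$ is arbitrary, comparison with \eqref{Gexp} shows that $\gamma_j=0$ for $j<2k$ and $\gamma_{2k}=c_k$ on $O$. \qed

\section{Proof of Theorem \ref{thm:worst}}
\label{app:worst}
We use a finite atlas of convex charts.
For a probability measure $\mu$ on $\R^d$ and $A=\{\alpha_1,\dots,\alpha_j\}$, let $\kappa_A(\mu)$ be the joint cumulant of the monomials $h^{\alpha_1},\dots,h^{\alpha_j}$ under $h\sim\mu$.

\begin{lem}\label{lem:cum}
There are constants $c_A>0$ with the following property.
If $\omega+h$ lies in the chart and $|h|(1+|u(y)|)\le1$ on the support of $\mu$, then
\[
\log\int p_{\omega+h}(y)\,\mu(dh)=\ell_\omega(y)+\sum_{1\le|A|\le r}c_A\kappa_A(\mu)w_{A,\omega}(y)
+O\Bigl((1+|u|)^{r+1}\int|h|^{r+1}d\mu\Bigr).
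\]
\end{lem}
\begin{proof}
Let $I(\sigma)=\int\exp(\ell_{\omega+\sigma h}-\ell_\omega)\,d\mu$ for $0\le\sigma\le1$.
Then $c\le I\le C$ and $|I^{(i)}|\le C(1+|u|)^i\int|h|^id\mu$.
The derivative $(\log I)^{(r+1)}$ is a linear combination of products of the ratios $I^{(i)}/I$ whose orders sum to $r+1$.
By Lyapunov's inequality, it is bounded by the stated remainder.
The Taylor coefficients at $0$ are obtained by substituting $x_\alpha=\sigma^{|\alpha|}\partial^\alpha\ell_\omega/\alpha!$ into the formal cumulant series of $\log\int\exp(\sum_\alpha x_\alpha h^\alpha)\,d\mu$.
\end{proof}

\emph{Upper bounds.}
Suppose that $W_r\subset V$.
Let $\mu$ be the posterior, $\beta=\mu(\delta>n^{-1/3})$, and $\mu'$ the posterior conditioned on $\delta\le n^{-1/3}$.
By \eqref{conc}, $E\beta\le C\exp(-cn^{1/3})$ for every prior.
So the event $\beta>\exp(-n^{1/4})$ has negligible probability, and on it we use $D(p_\pi;\hat q_\pi)\le C$.

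Outside this event, $\log p_\pi-\log p_{\mu'}=O(\beta e^{CL_n})$ is negligible on $B_n$.
Thus $f=\one_{B_n}\log(p_\pi/p_{\tilde\omega})$ satisfies $\sup|f|\le n^{-1/4}$ for large $n$.
Lemma \ref{lem:cum}, applied at $\tilde\omega$ to $\mu'$, gives
\[
d_{\tilde\omega}(f,V)\le C\int\delta^{r+1}d\mu+O(n^{-\infty}).
\]
By Proposition \ref{prop:proj}(b), Jensen's inequality and \eqref{conc},
\[
\Delta_n(\cE_n(V),\pi)\le C\,E\int\delta^{2r+2}d\mu+O(n^{-\infty})\le Cn^{-r-1},
\]
uniformly in $\pi$.

\emph{Lower bounds.}
The laws $p_\omega$ are equivalent, so convergence in probability does not depend on $\omega$.

\begin{lem}\label{lem:nec}
Let $\cE^{(n)}$ be arbitrary exponential families with statistic spaces $V^{(n)}$.
Suppose that $n^r\Delta_n^*(\cE^{(n)})\to0$ along a sequence of $n$.
Then, along this sequence, every element of $W_r$ is a limit in probability of elements of $V^{(n)}$.
\end{lem}
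\begin{proof}
By continuity and finite dimensionality, it suffices to treat $w_{A,\omega_0}$ for interior $\omega_0$.

Put $\kappa_\emptyset=1$.
The functions $\kappa_A$, $|A|\le r$, are linearly independent on finitely supported probability measures.
Indeed, the moment vectors $(m_\alpha)_{1\le|\alpha|\le r}$ of these measures form a convex set with nonempty interior.
As a polynomial in the moments, $\kappa_A$ equals $(-1)^{j-1}(j-1)!\prod_im_{\alpha_i}$ plus monomials with fewer factors, and these leading monomials are distinct.
We can therefore choose finitely supported $\mu_1,\dots,\mu_J$ such that the square matrix $(\kappa_A(\mu_i))$ is invertible.
Its inverse remains bounded when the weights of the $\mu_i$ are multiplied by factors close enough to $1$.

Let $\pi_{i,n}$ have atoms $\omega_0+h/\sqrt n$, where $h$ runs over the support of $\mu_i$.
Choose its weights so that the posterior law of $h$ at $z=\eta(\omega_0)$ is $\mu_i$.
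For general $z$, the posterior weights are proportional to
\[
\mu_i(h)\exp\bigl\{n\bigl(\theta(\omega_0+h/\sqrt n)-\theta(\omega_0)\bigr)\cdot(z-\eta(\omega_0))\bigr\}.
\]
If $|z-\eta(\omega_0)|\le\epsilon/\sqrt n$, with $\epsilon$ small and fixed, these are perturbations of the permitted size.
By the central limit theorem, this event has probability bounded below under each atom.
Hence, for each $i$, there are a sample in this event and $q_{i,n}\in\cE^{(n)}$ such that the predictive density $p_{i,n}$ satisfies $D(p_{i,n};q_{i,n})=o(n^{-r})$.

We have
\begin{equation}\label{hell}
D(p;q)\ge\int(\sqrt p-\sqrt q)^2d\nu\ge c\int p\,\min\{\log^2(p/q),1\}\,d\nu,
\end{equation}
and $p_{i,n}\to p_{\omega_0}$ in total variation.
So $n^{r/2}\log(p_{i,n}/q_{i,n})\to0$ in probability.

Apply Lemma \ref{lem:cum} to each $p_{i,n}$, and invert the matrix of cumulants.
For each nonempty $A$, this gives bounded numbers $\beta_{i,n}$ with $\sum_i\beta_{i,n}=0$ such that, at each $y$,
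\[
\sum_i\beta_{i,n}\log p_{i,n}=n^{-|A|/2}w_{A,\omega_0}+O(n^{-(r+1)/2}).
\]
Thus $n^{|A|/2}\sum_i\beta_{i,n}\log q_{i,n}\to w_{A,\omega_0}$ in probability.
The carrier cancels from this sum, so the sum belongs to $V^{(n)}$.
\end{proof}

If linearly independent functions $w_1,\dots,w_N$ are limits in probability of $v_{1,n},\dots,v_{N,n}$, then the latter are independent for large $n$.
Otherwise, a convergent subsequence of normalized linear relations would give a relation among the $w_i$.

In (b), Lemma \ref{lem:nec} with $r+1$ in place of $r$ now shows that $\liminf n^{r+1}\Gamma_n(M)=0$ would imply $\dim W_{r+1}\le M+1$.
This contradicts the choice of $r$.

In (a), each element of $\mathrm{span}(1,T_n)$ agrees on $B_n$ with an element of $V$.
If $\liminf n^{r+1}\Delta_n^*(\cE_n(V))=0$, every element of $V+W_{r+1}$ is therefore a limit in probability of elements of $V$.
Then $\dim(V+W_{r+1})\le\dim V$, so $W_{r+1}\subset V$, again a contradiction. \qed

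\section{Proof of Theorem \ref{thm:joint}}
\label{app:joint}
In this appendix, constants depend only on the model, and $k$ is a positive integer comparable to $M^{1/s}$.
Replacing $k$ by a comparable number changes $k\log(2+n/k)$ by at most a constant factor.

\subsection{Upper bounds}
Choose $k\le M^{1/s}$ with $\dim V_k+m\le M$.
For $R\ge1$, let $B=\{|u|\le R\}$, and let $\cE$ have carrier $1$ and statistic space $\one_BV_k+\one_{B^c}V_1$.
Then $\cP\subset\cE$ and $\dim\cE\le M$.
If a mixture $p$ satisfies $|\log p-f|\le\sigma$ on $B$ for some $f\in V_k$, then
\begin{equation}\label{ub}
\inf_{q\in\cE}D(p;q)\le C\bigl(\min\{\sigma^2,1\}+e^{-cR}\bigr).
\end{equation}
For $\sigma\le1$, use \eqref{unnorm} with $\tilde q=e^f$ on $B$ and $\tilde q=p_{\omega_0}$ on $B^c$.
For $\sigma>1$, use $D(p;p_{\omega_0})\le C$.
If $u$ is bounded, we fix $R\ge\sup|u|$, and the term $e^{-cR}$ is absent.

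\emph{A bound for every mixture.}
We have $\log p_\mu=K(u)$, where $K(v)=\log\int e^{\theta\cdot v-\Psi(\theta)}d\mu$.
For complex $v$ with $|\mathrm{Im}\,v|\le c$, the integrand has argument in $[-\pi/3,\pi/3]$.
Hence $K$ is analytic there, and $|K(v)|\le C(1+|v|)$.
Cauchy's estimate on a product of Bernstein ellipses bounds the coefficient of index $\alpha$ in the Chebyshev expansion of $K$ on $[-R,R]^m$ by $CR(1+c/R)^{-|\alpha|}$.
Truncating at total degree $k$ gives
\[
\sigma\le CR^{m+1}e^{-ck/R}.
\]
The choice $R=\sqrt k$ proves (c).
For bounded $u$ we obtain $Ce^{-ck}$, which proves (b) when $n/k$ is bounded.

\emph{A bound using posterior concentration.}
Let $0<\epsilon\le1/(4R)$.
Let $\beta$ be the posterior probability of $\delta>\epsilon$, and let $\mu'$ be the posterior conditioned on $\delta\le\epsilon$.
If $\beta\le1/2$, then $|\log p_\pi-\log p_{\mu'}|\le\beta e^{CR}$ on $B$.
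Up to an element of $V_1$, the function $\log p_{\mu'}$ equals $K_1(u)=\log\int e^{a\cdot u}\mu''(da)$ for a probability measure $\mu''$ on $\{|a|\le\epsilon\}$.
For $|u|\le R$ and complex $|w|\le1/(2\epsilon R)$, we have $|e^{wa\cdot u}-1|\le e^{1/2}-1<1$.
So $K_1(wu)$ is analytic and bounded in $w$.
By Cauchy's estimate, the Taylor polynomial of $K_1$ of degree $k$ has error at most $C(2\epsilon R)^{k+1}$ on $B$.
If $\beta>1/2$, we use the bound $C\le2C\beta$ for the divergence.
Now \eqref{conc} and \eqref{ub} give
\[
\Delta_n^*(\cE)\le C\bigl\{(2\epsilon R)^{2k+2}+e^{CR-cn\epsilon^2}+e^{-cR}\bigr\},
\]
where the last term is again absent for bounded $u$.

For bounded $u$ and large $n/k$, take $\epsilon=(k/n)^{1/4}$.
The bound is then at most $C\{(k/n)^{k/4}+e^{-c\sqrt{nk}}\}$, which proves (b).
For general $u$, $k\le n^{1/4}$ and large $n$, take $\epsilon=n^{-1/3}$ and $R=n^{3/10}$.
Each term is at most $Ce^{-ck\log n}$.
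The finitely many remaining $n$ are covered by increasing $C$.

\subsection{Lower bound}
We use two facts about a real polynomial $P$ in $s$ variables of degree at most $J$, where $J\ge1$.
The first is the inequality of Brudnyi and Ganzburg \cite{remez}: if $S$ is a compact subset of positive volume of a convex body $K\subset\R^s$, then
\begin{equation}\label{remez}
\sup_K|P|\le(4s|K|/|S|)^J\sup_S|P|.
\end{equation}
The second follows by expanding $P$ in products of Legendre polynomials: for some $C_1=C_1(s)\ge1$,
\begin{equation}\label{coef}
\text{each coefficient of $P$ is at most }C_1^J\|P\|_{L^2([1,2]^s)}\text{ in absolute value}.
\end{equation}

Choose $k$ with $N:=\binom{k+s}{s}>M+2$, and put $\epsilon=\epsilon_0\min\{1,\sqrt{k/n}\}$ for a small constant $\epsilon_0\le1/2$.
Let $\cE=\{h\exp(t\cdot T-A(t))\}$ have dimension at most $M$, and let $\Delta>\Delta_n^*(\cE)$ be finite.
In particular, $h>0$ almost everywhere.
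It suffices to prove $\Delta\ge\epsilon^{Ck}$.
Factors such as $N$ and $C^k$ will be absorbed into $\epsilon^{-Ck}$.

\emph{Step 1: choice of atoms.}
By (C1), the derivatives of $\theta$ at $\omega_0$ of orders $1,\dots,j_0$ span $\R^m$ for some $j_0$.
Fix a finite set $\mathcal H\subset\R^d$ on which no nonzero polynomial of degree at most $j_0$ vanishes identically.
For each unit vector $v\in\R^m$, the Taylor polynomial of degree $j_0$ of
\[
x\mapsto v\cdot\{\theta(\omega_0+\epsilon x)-\theta(\omega_0)\}
\]
has a coefficient of size at least $c\epsilon^{j_0}$.
The remainder on $\mathcal H$ is $O(\epsilon^{j_0+1})$.
So the matrix with rows $\theta(\omega_0+\epsilon x)-\theta(\omega_0)$, $x\in\mathcal H$, has least singular value at least $c\epsilon^{j_0}$.
Multiply it by the Jacobian matrix of $\chi$ at $0$, which has rank $s$.
By the Cauchy--Binet formula, some $s\times s$ minor of the product has size at least $\epsilon^C$.
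Let $\omega_1,\dots,\omega_s$ be the corresponding points, and put
\[
\zeta=(p_{\omega_1}/p_{\omega_0},\dots,p_{\omega_s}/p_{\omega_0}).
\]

The vector $\zeta$ is a smooth function of $u$.
For small $\epsilon_0$, the map $\Xi=\zeta\circ\chi$ takes values in $K=[1/2,2]^s$ and has bounded first and second derivatives.
The least singular value of its derivative at $0$ is at least $\epsilon^C$.
Hence there is a ball $\mathcal B$ about $0$, of radius $\epsilon^{C'}$, on which $\Xi$ is injective and has Jacobian determinant at least $\epsilon^{C'}$ in absolute value.

\emph{Step 2: averaging over priors.}
For $b\in\R^s$, let $p_b$ be the mixture of $p_{\omega_0},\dots,p_{\omega_s}$ with weights proportional to $(1,e^{b_1},\dots,e^{b_s})$.
Put $H(b)=\inf_{q\in\cE}D(p_b;q)$.
Under the prior with log-odds $a$, the posterior log-odds are $a+X$, where $X_i=\sum_{j=1}^n\log\zeta_i(x(j))$. Therefore
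\[
\Delta\ge\Bigl(1+\sum_ie^{a_i}\Bigr)^{-1}E_{\omega_0}H(a+X).
\]
Under $p_{\omega_0}$, the mean and variance of $X_i$ are $O(n\epsilon^2)=O(k)$.
So $|X|\le Ck$ with probability at least $1/2$.

Let $v_0=1/(8sC_1)$ and $Q=[\log v_0,\log2v_0]^s$.
Integrating the last inequality over $|a|_\infty\le C'k$, with $C'$ large, gives $\int_QH(b)\,db\le C^k\Delta$.
As a function of the mixture weights, $H$ is a continuous function plus a finite concave function, so it is continuous on $Q$.
We can thus choose $q_b\in\cE$, piecewise constant in $b$, with $\int_QD(p_b;q_b)\,db\le C^k\Delta$.
Put
\[
\Lambda_b=\log(p_b/q_b),\qquad I(y)=\int_Q\min\{\Lambda_b(y)^2,1\}\,db.
\]
Since $p_b\ge cp_{\omega_0}$ for $b\in Q$, inequality \eqref{hell} yields $E_{\omega_0}I\le C^k\Delta$.

\emph{Step 3: choice of sample points.}
Let
\[
\mathcal Y=\{y\mid h(y)>0,\ \zeta(y)\in K,\ I(y)\le\epsilon^{-C_2k}\Delta\},
\]
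and let $S$ be the closure of $\zeta(\mathcal Y)$.
If $\zeta(y)\in K\setminus S$ and $h(y)>0$, then $I(y)>\epsilon^{-C_2k}\Delta$.
By Markov's inequality and (C2), for large $C_2$ the set $\{t\in\mathcal B\mid\Xi(t)\notin S\}$ has at most half the volume of $\mathcal B$.
Step 1 then gives $|S|\ge\epsilon^C$.

Choose $y_1,\dots,y_N\in\mathcal Y$ so that the absolute value of the determinant of $(\zeta(y_j)^\alpha)_{j\le N,\,|\alpha|\le k}$ is at least half its supremum, which is positive.
The Lagrange polynomials $P_1,\dots,P_N$ of degree at most $k$ for the nodes $\zeta(y_j)$ are then bounded by $2$ on $S$.
By \eqref{remez} and \eqref{coef}, their coefficients are at most $\epsilon^{-Ck}$ in absolute value.

Since $N>M+2$, there are numbers $\lambda_j$ with $\sum_j|\lambda_j|=1$ such that the functional $f\mapsto\sum_j\lambda_jf(y_j)$ annihilates $1$, $T$ and $\log h-\ell_{\omega_0}$.
Put $m_\alpha=\sum_j\lambda_j\zeta(y_j)^\alpha$, so that $m_0=0$.
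Some $i$ has $|\lambda_i|\ge1/N$, and $\lambda_i=\sum_j\lambda_jP_i(\zeta(y_j))$ is a linear combination of the $m_\alpha$ with the coefficients of $P_i$. Hence
\begin{equation}\label{moment}
|m_\alpha|\ge\epsilon^{Ck}\quad\text{for some $\alpha$ with }1\le|\alpha|\le k.
\end{equation}

\emph{Step 4: conclusion.}
Write $e^{b_i}=v_0t_i$, where $t\in[1,2]^s$. By the choice of the $\lambda_j$,
\[
G(t):=\sum_j\lambda_j\Lambda_b(y_j)=\sum_j\lambda_j\log\bigl(1+v_0\,t\cdot\zeta(y_j)\bigr)
=\sum_{\alpha\ne0}(-1)^{|\alpha|-1}\frac{(|\alpha|-1)!}{\alpha!}\,v_0^{|\alpha|}m_\alpha t^\alpha.
\]
The homogeneous part of degree $j$ is at most $(4sv_0)^j=(2C_1)^{-j}$ in absolute value on $[1,2]^s$.
In particular, $|G|\le1$, and so $G^2\le\sum_j\min\{\Lambda_b(y_j)^2,1\}$.
Since $y_j\in\mathcal Y$, integration gives
\[
\|G\|_{L^2([1,2]^s)}^2\le\epsilon^{-Ck}\Delta.
\]

On the other hand, $(|\alpha|-1)!/\alpha!\ge1/|\alpha|$.
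By \eqref{moment}, $G$ has a coefficient of degree at most $k$ and of size at least $\epsilon^{C_3k}$.
Apply \eqref{coef} to its Taylor polynomial of degree $J\ge k$.
The tail is at most $(2C_1)^{-J}$, so
\[
\|G\|_{L^2([1,2]^s)}\ge C_1^{-J}\bigl(\epsilon^{C_3k}-2^{-J}\bigr).
\]
Take $J=\lceil C_4k\log(1/\epsilon)\rceil$ with $C_4$ large. The right side is then at least $\epsilon^{Ck}$.
Thus $\Delta\ge\epsilon^{Ck}$.
Since $\log(1/\epsilon)\le C\log(2+n/k)$, this proves (a). \qed

\end{document}
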